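\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,booktabs,enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label=(\alph*)}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{eg}[equation]{Example}

\newcommand{\CC}{\mathbf C}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\bS}{\mathbf S}
\newcommand{\rH}{\mathrm H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
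\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\GL}{\mathbf{GL}}
\DeclareMathOperator{\Gr}{\mathbf{Gr}}
\DeclareMathOperator{\Flag}{\mathbf{Flag}}

\begin{document}
\title[Two-step flags and pairs of matrices]{Cohomology of Two-Step Flag Varieties and Syzygies of Pairs of Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Borel--Weil--Bott theorem for the bundles \(\bS_\alpha(V/\cR_1)\otimes\bS_\beta\cR_2\) on two-step flag varieties, which in general are not semisimple.
Each cohomology group is a direct sum indexed by noncrossing matchings, and the characters of the summands are Temperley--Lieb immanants.
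This solves a problem of L\H{o}rincz.
It gives a cancellation-free formula, in characteristic zero, for the equivariant Betti numbers of every variety defined by rank conditions on two matrices and their product.
These include all Buchsbaum--Eisenbud varieties of complexes of length two.
\end{abstract}
\maketitle

\section{Introduction}

The Borel--Weil--Bott theorem gives the cohomology of every irreducible homogeneous bundle on a flag variety.
Since Lascoux's resolution of determinantal ideals \cite{Las}, it has also been a principal source of explicit syzygies, through the Kempf--Weyman geometric method \cite{Wey}.
However, the bundles produced by this method are often not semisimple.
Bott's theorem then gives only the first page of a spectral sequence, and one still has to decide which terms cancel.

This difficulty appears as soon as one passes from one matrix to two.
Let \(E,V,F\) be finite dimensional complex vector spaces, put \(d=\dim V\), and consider
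\[
Y(r,s,c)=\{(f,g)\in\Hom(E,V)\times\Hom(V,F)\mid \rank f\le r,\ \rank g\le s,\ \rank gf\le c\}.
\]
We assume that the three ranks can be attained simultaneously, that is,
\[
0\le c\le\min(r,s),\qquad r\le\dim E,\qquad s\le\dim F,\qquad r+s-c\le d.
\]
These varieties are the orbit closures of the equioriented \(A_3\) quiver.
For \(c=0\) they are the varieties of complexes of length two, studied by Buchsbaum--Eisenbud \cite{BE}, Kempf \cite{Kem75}, and De Concini--Strickland \cite{DS}.
They have rational singularities and their equations are known \cite{ADK,LM}.
Our goal is to determine their higher syzygies.

Earlier work on the syzygies of quiver orbit closures follows two lines.
The first treats orbit closures having a desingularization for which the relevant bundle is semisimple.
In this way Sutar \cite{Sut} resolved the orbit closures of non-equioriented \(A_3\) quivers, and L\H{o}rincz--Weyman \cite{LW} the so-called one-step orbit closures of Dynkin quivers.
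The varieties \(Y(r,s,c)\) are in general not of this kind.

The second line is due to L\H{o}rincz \cite{Lor}.
He showed that finding the equivariant Betti numbers of all \(Y(r,s,c)\) is equivalent to finding the cohomology of all bundles \(\bS_\lambda(V/\cR_1)^*\otimes\bS_\mu\cR_2\) on two-step flag varieties, where \(\lambda,\mu\) are partitions.
He developed methods, based on filtrations and Schur complexes, for computing these groups case by case, and he obtained closed answers for certain hooks.
We give a closed answer for all weights.

Fix \(a,b\ge0\) with \(h=d-a-b\ge0\).
Let \(X=\Flag(a,d-b;V)\), with tautological subbundles \(\cR_1\subseteq\cR_2\) of ranks \(a\) and \(d-b\).
For weakly decreasing \(\alpha\in\ZZ^{d-a}\) and \(\beta\in\ZZ^{d-b}\), put
\[
\cE_{\alpha,\beta}=\bS_\alpha(V/\cR_1)\otimes\bS_\beta\cR_2 .
\]
We encode this bundle by three sets of integers:
\begin{equation}\label{eq:sets}
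A=\{\alpha_i+d-i\}_{i=1}^{d-a},\qquad B=\{\beta_i+a-i\}_{i=1}^{d-b},\qquad W=\{0,1,\dots,a+b-1\}.
\end{equation}
Let \(C\) consist of the integers lying in exactly two of these sets, and \(P\) of those lying in exactly one.
Label each point of \(P\) by the set that contains it.
A noncrossing perfect matching \(\sigma\) of \(P\) is \emph{admissible} if no arc joins two points with the same label.
If \(A\cap B\cap W\ne\varnothing\), we declare that there are no admissible matchings.

For admissible \(\sigma\), let \(I_\sigma\subseteq W\) consist of \(B\cap W\) and the points labeled \(W\) that are joined to points labeled \(B\).
For finite sets \(L,L'\subset\ZZ\), write \(\langle L,L'\rangle=\#\{(x,y)\in L\times L'\mid x<y\}\).
Define
\begin{equation}\label{eq:deg}
\deg I=\langle A,I\rangle+\langle W\setminus I,B\rangle-\langle W\setminus I,I\rangle\quad(I\subseteq W),
\qquad \deg\sigma=\deg I_\sigma .
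\end{equation}
In \S\ref{ss:TL} we attach to \((C,P,\sigma)\) a nonzero representation \(T_\sigma\) of \(\GL(V)\).
Its character is a Temperley--Lieb immanant of an explicit Jacobi--Trudi matrix, so its irreducible multiplicities are given by the positive tableau rule of Nguyen--Pylyavskyy \cite{NP}.

\begin{mainthm}[Theorem~\ref{main}]
For all \(\alpha\), \(\beta\), and \(i\), there is an isomorphism of \(\GL(V)\)-representations
\[
\rH^i(X,\cE_{\alpha,\beta})\cong\bigoplus_{\substack{\sigma\text{ admissible}\\ \deg\sigma=i}}T_\sigma\otimes(\det V)^h .
\]
Consequently, the \(\Tor\)-groups of every \(Y(r,s,c)\) over the coordinate ring \(R\) of the ambient space are explicit direct sums indexed by pairs of partitions and admissible matchings.
For the variety of complexes \(Y=Y(r,s,0)\), the formula reads
\[
\Tor_p^R(\CC[Y],\CC)_n\cong\bigoplus_{|\lambda|+|\mu|=n}\ \bigoplus_{\deg\sigma=n-p}
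\bS_{\lambda^\top}E\otimes T_\sigma\otimes(\det V)^{d-r-s}\otimes\bS_{\mu^\top}F^*,
\]
where \(\ell(\lambda)\le d-r\), \(\ell(\mu)\le d-s\), and \(\sigma\) is admissible for the bundle \(\bS_\lambda(V/\cR_1)^*\otimes\bS_\mu\cR_2\) on \(\Flag(r,d-s;V)\).
\end{mainthm}

\subsection{General approach}
We first let the incidence relation defining \(X\) vary.
Take two copies \(U_1,U_2\) of \(V\), and consider the triples \((R_1,R_2,\varphi)\) in which \(R_i\subseteq U_i\) and \(\varphi\colon U_1\to U_2\) sends \(R_1\) into \(R_2\).
Taking cohomology in this family gives modules \(M^i\) over the coordinate ring of \(\Hom(U_1,U_2)\).
The fiber of \(M^i\) at the identity map is \(\rH^i(X,\cE_{\alpha,\beta})\), up to a twist.

The same modules arise as local cohomology on a flag variety of \(U_1\oplus U_2\).
They therefore carry an action of \(\mathfrak{gl}_{2d}\) and belong to a parabolic category \(\cO\).
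This action does not pass to the fiber, but it allows us to apply translation functors before taking the fiber.
A suitable translation functor moves one element of \(A\) or \(B\) by one step, and at the same time shortens or removes one arc of a matching.
These functors are exact, so they can be applied to each \(M^i\) separately.
After finitely many steps we reach a bundle whose Koszul spectral sequence has at most one nonzero term.

\subsection{Related work and further questions}
\begin{enumerate}
\item
The relation between translation functors and noncrossing matchings is due to Bernstein--Frenkel--Khovanov \cite{BFK} and Brundan--Stroppel \cite{BS}.
We need it only in the Grothendieck group, where we verify it directly.
Temperley--Lieb immanants were introduced by Rhoades--Skandera \cite{RS05}, and their use for products of two Schur functions comes from Lam--Postnikov--Pylyavskyy \cite{LPP}.

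\item
Larger symmetry algebras have been applied to determinantal syzygies before.
Enright--Hunziker \cite{EH} treat determinantal rings as highest weight modules.
Sam--Snowden \cite{SS} obtain a superalgebra action on the syzygies from a homogeneous superspace.
Here the Lie algebra acts on an auxiliary family, and the multiplicity spaces of the syzygies are its generic fibers.

\item
We determine the terms of the minimal free resolution, but we do not write down its differentials.
Can they also be described by matchings?
One may ask for analogous formulas for isotropic Grassmannians and for longer complexes.
Some restriction on the characteristic is necessary, already for determinantal varieties \cite{Has}.
\end{enumerate}

\subsection{Outline}
\begin{enumerate}
\item[\S\ref{s:pre1}] We recall Bott's theorem and the geometric method.
\item[\S\ref{s:match}] We define the representations \(T_\sigma\) and decide when admissible matchings exist.
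\item[\S\ref{s:pre2}] We recall parabolic category \(\cO\) and its translation functors.
\item[\S\ref{s:family}] We construct the modules \(M^i\), make \(\mathfrak{gl}_{2d}\) act on them, and translate them.
\item[\S\ref{s:main}] We prove the main theorem and deduce a vanishing criterion.
\end{enumerate}

\subsection{Leitfaden}
An arrow points from a subsection to one that relies on it.
\[
\begin{tikzcd}[row sep=small,column sep=small]
\S\ref{ss:bott}\ar{r}\ar{dr} & \S\ref{ss:TL}\ar{r}\ar{d} & \S\ref{ss:adm}\ar{drr} & & & \S\ref{ss:geom}\ar{d}\\
& \S\ref{ss:O}\ar{r}\ar{dr} & \S\ref{ss:transl}\ar{r} & \S\ref{ss:action}\ar{r} & \S\ref{ss:mult}\ar{r} & \S\ref{ss:proof}\\
& & \S\ref{ss:aux}\ar{ur}
\end{tikzcd}
\]

\section{Preliminaries I}\label{s:pre1}

We work over \(\CC\).
We write \(\bS_\gamma\) for the Schur functor of a weakly decreasing integer sequence \(\gamma\), and \(\lambda^\top\) for the transpose of a partition \(\lambda\).
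A Schur functor of a partition vanishes on spaces whose dimension is less than the number of parts.

\subsection{Bott's theorem}\label{ss:bott}
For a set of integers \(D=\{c_1>\dots>c_d\}\), put
\[
V_D=\bS_{(c_1-d+1,\,c_2-d+2,\,\dots,\,c_d)}V,\qquad s_D=\ch V_D .
\]
Adding \(1\) to every element of \(D\) tensors \(V_D\) with \(\det V\).
By Pieri's rule, \(V_D\otimes V\) is the sum of the \(V_{D'}\), where \(D'\) is obtained by replacing one element \(j\in D\) by \(j+1\notin D\).
The same holds for \(V_D\otimes V^*\) with \(j-1\) in place of \(j+1\).

\begin{thm}[Bott; see {\cite[\S4.1]{Wey}}]\label{t:bott}
Let \(\cR\) and \(\cQ\) be the tautological subbundle and quotient bundle on a Grassmannian of \(V\).
Write \((\gamma,\delta)+(d-1,\dots,0)=(L,L')\), and regard the decreasing sequences \(L,L'\) as sets.
If \(L\cap L'\neq\varnothing\), then \(\bS_\gamma\cQ\otimes\bS_\delta\cR\) has no cohomology.
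Otherwise its only cohomology is \(V_{L\cup L'}\), in degree \(\langle L,L'\rangle\).
\end{thm}

\subsection{The geometric method}\label{ss:geom}
We use the following form of the Kempf--Weyman method.

\begin{thm}[{\cite[Theorems 5.1.2 and 5.1.3]{Wey}}]\label{t:geom}
Let \(X'\) be a smooth projective variety and \(\mathbf A\) a vector space with coordinate ring \(R\).
Let \(Z\) be a subbundle of the trivial bundle \(X'\times\mathbf A\), and let \(\xi\) be the dual of the quotient bundle.
Suppose that \(Z\) maps birationally onto a normal subvariety \(Y\subseteq\mathbf A\) with rational singularities.
Then
\[
\Tor^R_p(\CC[Y],\CC)_n\cong\rH^{n-p}(X',\textstyle\bigwedge^n\xi),
\]
equivariantly for any reductive group acting on these data.
\end{thm}

\section{Matchings and their representations}\label{s:match}

This section contains the combinatorics that enters the main theorem.

\subsection{Temperley--Lieb representations}\label{ss:TL}

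\begin{defn}[Blocks and matchings]
A \emph{block} is a multiset \(\chi\) of \(2d\) integers with all multiplicities at most two.
We write \(C\) for its set of double elements and \(P\) for its set of single elements.
Thus \(|P|=2k\), where \(k=d-|C|\).
A \emph{matching} is a noncrossing perfect matching of the ordered set \(P\).
It is \emph{compatible} with \(J\subseteq P\) if every arc has exactly one end in \(J\).
\end{defn}

The empty set has one matching.
We write \(\bar J=P\setminus J\).
A matching \(\sigma\) is determined by its set \(J_\sigma\) of left ends.

We recall three facts about Temperley--Lieb immanants; see also \cite[\S2]{NP}.
For a square matrix \(H\), place the row indices in order on one side of a rectangle and the column indices on the opposite side.
There is an immanant \(\Imm_\tau(H)\) for each noncrossing perfect matching \(\tau\) of these indices.
\begin{enumerate}[label=(\roman*)]
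\item
Choose a minor of \(H\).
Color black its rows and the columns that it does not use, and color the other indices white.
The product of this minor and the complementary minor is the sum of \(\Imm_\tau(H)\) over those \(\tau\) in which every strand joins different colors \cite[Proposition~4.3]{RS05}.
\item
If \(\tau\) does not join two given adjacent rows, then \(\Imm_\tau\) is alternating in those rows, and likewise for columns.
This follows from the definition in \cite{RS05}: a simple transposition is sent to \(t_i-1\) in the Temperley--Lieb algebra, and every multiple of the generator \(t_i\) joins \(i\) to \(i+1\) on the corresponding side.
\item
Let \(H=(\mathsf h_{c_i-n_j})\), where \((c_i)\) and \((n_j)\) are partitions and the \(\mathsf h_m\) are the complete symmetric functions.
Then \(\Imm_\tau(H)\) is a nonnegative integer combination of Schur functions.
This is \cite[Proposition~3]{RS06}, which rests on \cite{Hai}.
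The coefficients count certain shuffle tableaux \cite[\S6]{NP}.
\end{enumerate}

\begin{prop}\label{p:T}
For every block there are representations \(T_\sigma\) of \(\GL(V)\), indexed by the matchings and unique up to isomorphism, such that
\begin{equation}\label{eq:T}
V_{C\cup J}\otimes V_{C\cup\bar J}\cong\bigoplus_{\sigma\text{ compatible with }J}T_\sigma
\end{equation}
for all \(k\)-element subsets \(J\subseteq P\).
Each \(T_\sigma\) is nonzero.
\end{prop}

\begin{proof}
After twisting by a power of \(\det V\), we may assume that the elements \(c_1\ge\dots\ge c_{2d}\) of the block are nonnegative.
Take \((n_j)=(d-1,d-1,d-2,d-2,\dots,0,0)\), and form \(H=(\mathsf h_{c_i-n_j})\) in \(d\) variables.
By (ii), \(\Imm_\tau(H)\) vanishes unless \(\tau\) joins each pair of columns with equal \(n_j\) and each pair of rows with equal \(c_i\).
The remaining strands of such a \(\tau\) form a matching \(\sigma\) of \(P\), and every matching arises exactly once.
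By (iii), \(\Imm_\tau(H)\) is the character of a representation \(T_\sigma\).

Consider the minor that uses the odd-numbered columns, one row for each element of \(C\), and the rows of \(J\).
By the Jacobi--Trudi formula, this minor is \(s_{C\cup J}\) and its complement is \(s_{C\cup\bar J}\).
Hence (i) gives \eqref{eq:T}.

Suppose that \(\sigma'\ne\sigma\) is compatible with \(J_\sigma\).
Then \(J_{\sigma'}\) is obtained from \(J_\sigma\) by moving at least one element to the left along an arc of \(\sigma'\).
So \eqref{eq:T} for \(J=J_\sigma\) determines \(\ch T_\sigma\) by induction on the sum of the elements of \(J_\sigma\).
This proves uniqueness.

Finally, let \(\omega_\sigma\) be the highest weight of \(V_{C\cup J_\sigma}\otimes V_{C\cup\bar J_\sigma}\).
Let \(x_\sigma(t)\le y_\sigma(t)\) be the numbers of elements \(\ge t\) in \(C\cup J_\sigma\) and in \(C\cup\bar J_\sigma\).
Up to a constant independent of \(\sigma\), the sum of the first \(l\) entries of \(\omega_\sigma\) is
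\[
\sum_{t\ge1}\bigl(\min(l,x_\sigma(t))+\min(l,y_\sigma(t))\bigr).
\]
For \(\sigma'\) as above we have \(x_{\sigma'}+y_{\sigma'}=x_\sigma+y_\sigma\) and \(x_{\sigma'}\le x_\sigma\), with strict inequality at some \(t_0\).
By concavity, passing to \(\sigma'\) does not increase the displayed sum, and it decreases the sum for \(l=x_\sigma(t_0)\).
Thus \(\omega_{\sigma'}<\omega_\sigma\) in dominance order.
All weights of \(T_{\sigma'}\) are at most \(\omega_{\sigma'}\), by \eqref{eq:T} for \(J_{\sigma'}\).
So the weight \(\omega_\sigma\) must occur in \(T_\sigma\).
\end{proof}

\subsection{Admissible matchings}\label{ss:adm}
Let \(A,B,W\) be as in \eqref{eq:sets}, with \(A\cap B\cap W=\varnothing\).
Their multiset union \(\chi(A,B)\) is a block, and its sets \(C\) and \(P\) are those of the introduction.

\begin{lem}\label{l:adm}
The following statements hold.
\begin{enumerate}
\item If \(\sigma\) is admissible, then \(|I_\sigma|=a\), \(A\cap I_\sigma=\varnothing\), and \(B\cap(W\setminus I_\sigma)=\varnothing\).
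\item An admissible matching exists if and only if
\[
|B\cap W|\le a,\qquad |A\cap W|\le b,\qquad |A\cap B|\le h .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) The two intersections are empty by the definition of \(I_\sigma\).
The set \(A\cup I_\sigma\) consists of \(C\) and exactly one end of every arc.
It therefore has \(d\) elements, so \(|I_\sigma|=a\).

(b) We have \(k=d-|A\cap B|-|A\cap W|-|B\cap W|\).
Hence the labels \(A\), \(B\), \(W\) occur respectively
\[
k+|B\cap W|-a,\qquad k+|A\cap W|-b,\qquad k+|A\cap B|-h
\]
times.
The inequalities say that no label occurs more than \(k\) times, which is clearly necessary.
Conversely, suppose this holds and \(k>0\).
Choose two consecutive points of \(P\) with different labels, one of which is a most frequent label.
Join them and delete them.
Every label now occurs at most \(k-1\) times, and we conclude by induction.
\end{proof}

\begin{eg}
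Take \(d=3\), \(a=b=1\), \(\alpha=(0,-2)\), and \(\beta=(4,4)\).
Then \(A=\{-1,2\}\), \(B=\{3,4\}\), and \(W=\{0,1\}\).
The points \(-1,0,\dots,4\) have labels \(A,W,W,A,B,B\).
Two of the five matchings are admissible:
\[
\begin{array}{cccc}
\sigma & I_\sigma & \deg\sigma & T_\sigma\\ \midrule
(-1,0),\,(1,4),\,(2,3) & \{1\} & 2 & V_{\{0,1,2\}}\otimes V_{\{-1,3,4\}}\\
(-1,4),\,(0,3),\,(1,2) & \{0\} & 3 & V_{\{-1,0,1\}}\otimes V_{\{2,3,4\}}\\ \bottomrule
\end{array}
\]
The last column follows from instances of \eqref{eq:T} with a single summand.
The main theorem gives \(\rH^2=\bS_{(3,3,0)}V\) and \(\rH^3=\bS_{(2,2,2)}V\), as found in \cite[\S3.1]{Lor}.
\end{eg}

\section{Preliminaries II}\label{s:pre2}

\subsection{Parabolic category \texorpdfstring{\(\cO\)}{O}}\label{ss:O}
Let \(U=U_1\oplus U_2\), where \(U_1\) and \(U_2\) are copies of \(V\).
Put
\[
\fg=\mathfrak{gl}(U),\qquad K=\GL(U_1)\times\GL(U_2),\qquad \fu=\Hom(U_2,U_1)\subset\fg .
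\]
Let \(\fp\subset\fg\) be the stabilizer of \(U_2\), so that \(\fg=\fu\oplus\fp\).
The subalgebra \(\fu\) is abelian.
Through the trace pairing, its enveloping algebra \(S=\Sym\fu\) is the coordinate ring of \(\Hom(U_1,U_2)\).

Let \(\cO\) be the category of \((\fg,K)\)-modules that are finitely generated over \(S\).
The center of \(\GL(U_1)\) grades such a module, with finite dimensional pieces and degrees bounded below.
Hence \(\fp\) acts locally finitely, and \(\cO\) is the integral parabolic category \(\cO\) of \(\fp\).
Its parabolic Verma modules are indexed by pairs of \(d\)-element sets \(D,D'\subset\ZZ\):
\[
N(D,D')=\mathrm U(\fg)\otimes_{\mathrm U(\fp)}\bigl((U_1)_D\otimes(U_2)_{D'}\otimes(\det U_2)^{-d}\bigr).
\]
We index the central character of highest weight \(\gamma\) by the multiset of entries of \(\gamma+\rho\), where \(\rho=(2d-1,\dots,0)\).
Listing the coordinates of \(U_2\) first, we see that the central character of \(N(D,D')\) is the multiset union of \(D\) and \(D'\).

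We use the following standard facts \cite[Chapters 1 and 9]{Hum}.
The category \(\cO\) is closed under tensoring with finite dimensional representations of \(\GL(U)\).
It is the direct sum of its subcategories \(\cO_\chi\) of modules with generalized central character \(\chi\).
The parabolic Verma modules in \(\cO_\chi\) form a basis of its Grothendieck group.
The \(K\)-character of each is \(\ch S\) times a different irreducible character, so the class of a module is determined by its \(K\)-character.

For a block \(\chi\), the basis consists of the modules \(N_J=N(C\cup J,C\cup\bar J)\) with \(|J|=k\).

\begin{defn}
Let \(M\in\cO_\chi\), and write \([M]=\sum_J n_J[N_J]\).
For a matching \(\sigma\), put
\[
m_\sigma(M)=\sum_{J\text{ compatible with }\sigma}n_J .
\]
\end{defn}

Let \(\Phi(M)\) be the fiber of the \(S\)-module \(M\) at the identity map \(U_1\to U_2\).
It is a representation of the stabilizer \(\GL(V)\subset K\) of that map.

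\begin{lem}\label{l:fiber}
If \(\chi\) is a block and \(M\in\cO_\chi\), then
\[
\ch\bigl(\Phi(M)\otimes(\det V)^d\bigr)=\sum_\sigma m_\sigma(M)\ch T_\sigma .
\]
\end{lem}

\begin{proof}
The \(K\)-orbit of the identity is open, and an equivariant coherent sheaf on an orbit is locally free.
So \(\Phi\) is exact, and both sides depend additively on \([M]\).
For \(M=N_J\), the assertion is \eqref{eq:T}.
\end{proof}

\subsection{Translation functors}\label{ss:transl}
Let \(\chi\) be a block, let \(j\in\chi\), and let \(j'=j\pm1\).
The \emph{move} \(j\to j'\) replaces one copy of \(j\) by \(j'\), giving a multiset \(\chi'\).
Its translation functor \(\Theta\colon\cO_\chi\to\cO_{\chi'}\) tensors with \(U\) if \(j'=j+1\), or with \(U^*\) if \(j'=j-1\), and then projects to \(\cO_{\chi'}\).
This functor is exact.

Say that a set \emph{permits} the move if it contains \(j\) but not \(j'\).
By Pieri's rule, \([\Theta N(D,D')]\) has one term for each of \(D,D'\) that permits the move.
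That term is the parabolic Verma module obtained by making the move in the set concerned.

We use two kinds of moves, distinguished by the multiplicities of \((j,j')\) in \(\chi\).
In both cases \(\chi'\) is a block.
\begin{itemize}
\item
A \emph{slide} has multiplicities \((1,0)\) or \((2,1)\).
Exactly one of \(j,j'\) lies in \(P\), and it is replaced there by the other.
This preserves the order of the single elements, so any matching \(\sigma\) gives a matching \(\sigma'\) for \(\chi'\).
\item
A \emph{contraction} has multiplicities \((1,1)\).
It removes \(j\) and \(j'\) from \(P\).
If \(\sigma\) joins \(j\) to \(j'\), deleting this arc gives a matching \(\sigma'\) for \(\chi'\).
\end{itemize}

\begin{lem}[cf.\ \cite{BFK,BS}]\label{l:move}
For a slide, or for the contraction of an arc of \(\sigma\), we have \(m_{\sigma'}(\Theta M)=m_\sigma(M)\) for all \(M\in\cO_\chi\).
\end{lem}

\begin{proof}
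It suffices to take \(M=N_J\).
For a slide, exactly one of \(C\cup J\) and \(C\cup\bar J\) permits the move.
We get \([\Theta N_J]=[N_{J'}]\), where \(J'\) corresponds to \(J\) under the order-preserving bijection of single elements.
So \(\sigma'\) is compatible with \(J'\) exactly when \(\sigma\) is compatible with \(J\).

For a contraction, suppose first that \(J\) contains both or neither of \(j,j'\).
Then \(\Theta N_J=0\), and \(\sigma\) is not compatible with \(J\).
Otherwise \([\Theta N_J]=[N_{J\setminus\{j,j'\}}]\), and \(\sigma\) is compatible with \(J\) exactly when \(\sigma'\) is compatible with \(J\setminus\{j,j'\}\).
\end{proof}

\section{The incidence family}\label{s:family}

In this section we realize the cohomology of \(\cE_{\alpha,\beta}\) as the fiber of modules in \(\cO\).
The integers \(a,b,d\) are fixed.
Any pair of sets \(A,B\subset\ZZ\) of sizes \(d-a,d-b\) comes from a unique pair \((\alpha,\beta)\) by \eqref{eq:sets}.

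\subsection{Auxiliary modules}\label{ss:aux}
Let \(\Gamma=\Gr(a,U_1)\times\Gr(d-b,U_2)\).
Write \(\cR_i\) and \(\cQ_i\) for the tautological bundles of the \(i\)-th factor, and define bundles on \(\Gamma\) by
\[
\cT=\cR_1\otimes\cQ_2^*\subseteq\fu,\qquad \cN=\fu/\cT,\qquad
\cG=\bS_\alpha\cQ_1\otimes\bS_\beta\cR_2\otimes(\det U_2)^{-d-h}.
\]
Put
\[
M^i(A,B)=\rH^i(\Gamma,\cG\otimes\Sym\cN).
\]
This is a \(K\)-equivariant \(S\)-module.

\begin{prop}\label{p:fiber}
The \(S\)-module \(M^i(A,B)\) is finitely generated, and
\[
\Phi(M^i(A,B))\cong\rH^i(X,\cE_{\alpha,\beta})\otimes(\det V)^{-d-h}.
\]
\end{prop}

\begin{proof}
The relative spectrum of \(\Sym\cN\) is the annihilator of \(\cT\), namely
\[
\{(R_1,R_2,\varphi)\in\Gamma\times\Hom(U_1,U_2)\mid\varphi(R_1)\subseteq R_2\}.
\]
It is proper over \(\Hom(U_1,U_2)\), and \(M^i(A,B)\) is the \(i\)-th direct image of the pullback of \(\cG\).
This gives finite generation.
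Over the open orbit of invertible maps, the family is flat with fiber \(X\), and all the direct images are locally free by equivariance.
The formula follows from cohomology and base change.
\end{proof}

Let \(\cI(A,B)\) be the collection of \(a\)-element subsets \(I\subseteq W\) such that \(A\cap I=\varnothing\) and \(B\cap(W\setminus I)=\varnothing\).

\begin{prop}\label{p:koszul}
If \(\cI(A,B)\) is empty, then all \(M^i(A,B)\) vanish.
If \(\cI(A,B)=\{I\}\), then \(M^i(A,B)=0\) for \(i\ne\deg I\), and \(M^{\deg I}(A,B)\) has the same \(K\)-character as \(N(A\cup I,B\cup(W\setminus I))\).
\end{prop}

\begin{proof}
The Koszul resolution \(\bigwedge^\bullet\cT\otimes S\) of \(\Sym\cN\) gives a \(K\)-equivariant spectral sequence
\[
\mathrm E_1^{-p,q}=\rH^q(\Gamma,\cG\otimes\textstyle\bigwedge^p\cT)\otimes S\ \Longrightarrow\ M^{q-p}(A,B).
\]
By Cauchy's formula, \(\bigwedge^p\cT\) is the sum of the bundles \(\bS_\nu\cR_1\otimes\bS_{\nu^\top}\cQ_2^*\), where \(\nu\) is a partition of \(p\) with at most \(a\) rows and \(b\) columns.
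Partitions in this rectangle correspond to \(a\)-element subsets of \(W\) by
\[
I=\{\nu_i+a-i\}_{i=1}^a,\qquad W\setminus I=\{a-1+l-\nu^\top_l\}_{l=1}^b,\qquad |\nu|=\langle W\setminus I,I\rangle .
\]
Apply Theorem~\ref{t:bott} to each factor of \(\Gamma\).
On the first factor the two sets are \((A,I)\).
On the second they are \((W\setminus I,B)\), both translated by \(h\).
So \(\nu\) contributes only if \(I\in\cI(A,B)\), and then its contribution is
\[
(U_1)_{A\cup I}\otimes(U_2)_{B\cup(W\setminus I)}\otimes(\det U_2)^{-d}\otimes S
\]
in total degree \(\deg I\).
Under our hypotheses there is at most one contribution.
\end{proof}

\subsection{The Lie algebra action}\label{ss:action}
Let \(\cX=\Flag(d-b,d+a;U)\), with tautological flag \(F_1\subseteq F_2\).
We identify \(\Gamma\) with the closed subvariety \(\{F_1\subseteq U_2\subseteq F_2\}\) by setting \(F_1=R_2\) and \(F_2=R_1\oplus U_2\).

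Let \(L_1,L_2,L_3\subset\ZZ\) have sizes \(d-a\), \(a+b\), \(d-b\).
List each in decreasing order, write \((L_1,L_2,L_3)-\rho=(\gamma_1,\gamma_2,\gamma_3)\), and set
\[
\cF(L_1,L_2,L_3)=\bS_{\gamma_1}(U/F_2)\otimes\bS_{\gamma_2}(F_2/F_1)\otimes\bS_{\gamma_3}F_1 .
\]
These are the irreducible \(\GL(U)\)-homogeneous bundles on \(\cX\).

The Lie algebra \(\fg\) acts on the sheaf of sections of any homogeneous bundle \(\cF\).
It therefore acts on the local cohomology groups \(\rH^n_\Gamma(\cX,\cF)\), compatibly with \(K\) and with long exact sequences; see \cite[\S11]{Kem78}.
On local sections of \(\cF(L_1,L_2,L_3)\), the center of \(\mathrm U(\fg)\) acts by the central character given by the multiset union of the \(L_i\).
This is the usual infinitesimal character of a parabolically induced representation.
By functoriality, the center acts on local cohomology by the same scalars.

\begin{prop}\label{p:action}
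Let \(e=d^2-ab\).
There is a \(K\)-equivariant isomorphism of \(S\)-modules
\[
M^i(A,B)\cong\rH^{e+i}_\Gamma(\cX,\cF(A,W,B)).
\]
In particular, \(M^i(A,B)\) is an object of \(\cO_{\chi(A,B)}\).
\end{prop}

\begin{proof}
Let \(\cX^\circ\subseteq\cX\) be the open neighborhood of \(\Gamma\) on which \(F_1\cap U_1=0\) and \(F_2+U_1=U\).
Define \(\pi\colon\cX^\circ\to\Gamma\) by taking \(R_1=F_2\cap U_1\) and letting \(R_2\) be the image of \(F_1\) in \(U/U_1=U_2\).

The group \(1+\fu\) preserves the fibers of \(\pi\) and is transitive on each.
Indeed, \(F_2\) is the sum of \(R_1\) and the graph of some \(u\colon U_2\to U_1\).
After changing \(u\) by a map into \(R_1\), we may also arrange that \(F_1\) is the graph of \(u|_{R_2}\).
The stabilizer of \((R_1,R_2)\in\Gamma\) is given by \(u(R_2)=0\) and \(u(U_2)\subseteq R_1\), which is the fiber of \(\cT\).
Hence \(\cX^\circ\) is the total space of the rank \(e\) bundle \(\cN\), its zero section is \(\Gamma\), and \(1+\fu\) acts by translation in the fibers.

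On \(\cX^\circ\) there are natural isomorphisms \(U/F_2\cong\pi^*\cQ_1\) and \(F_1\cong\pi^*\cR_2\), and a natural exact sequence
\[
0\to\pi^*\cR_1\to F_2/F_1\to\pi^*\cQ_2\to0 .
\]
These are \(K\)-equivariant.
They are also \((1+\fu)\)-equivariant for the trivial action on the bundles on \(\Gamma\), because \(1+\fu\) acts trivially on \(U_1\) and on \(U/U_1\).
For \(\cF(A,W,B)\) the three weights are
\[
\gamma_1=(\alpha_i-d)_i,\qquad \gamma_2=(b-d,\dots,b-d),\qquad \gamma_3=(\beta_i-h)_i .
\]
So its restriction to \(\cX^\circ\) is equivariantly isomorphic to \(\pi^*\cG_0\), where
\[
\cG_0=\bS_\alpha\cQ_1\otimes\bS_\beta\cR_2\otimes(\det\cQ_1)^{-d}\otimes(\det\cR_1\otimes\det\cQ_2)^{b-d}\otimes(\det\cR_2)^{-h}.
\]

For a vector space \(N\) with coordinates \(z_1,\dots,z_e\), the local cohomology of \(\CC[N]\) at the origin is concentrated in degree \(e\).
It is free of rank one over the ring \(\Sym N\) of constant coefficient differential operators.
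Its generator \((z_1\cdots z_e)^{-1}\) spans a copy of \(\det N\).
Applying this fiberwise and using excision, we get
\[
\rH^{e+i}_\Gamma(\cX,\cF(A,W,B))\cong\rH^i(\Gamma,\cG_0\otimes\det\cN\otimes\Sym\cN),
\]
where \(\fu\) acts by multiplication through \(\fu\to\cN\).
Finally,
\[
\det\cN=(\det U_1)^d\otimes(\det U_2)^{-d}\otimes(\det\cR_1)^{-b}\otimes(\det\cQ_2)^a .
\]
Since \(\det\cR_i\otimes\det\cQ_i=\det U_i\), it follows that \(\cG_0\otimes\det\cN=\cG\).
The last assertion follows from Proposition~\ref{p:fiber} and the description of the central character above.
\end{proof}

\begin{prop}\label{p:transl}
Suppose that \(\chi(A,B)\) is a block, and let \(\Theta\) be the translation functor of a move \(j\to j'\).
\begin{enumerate}
\item If none of \(A,B,W\) permits the move, then \(\Theta M^i(A,B)=0\) for all \(i\).
\item Suppose that exactly one of \(A,B,W\) permits the move, and that it is \(A\) or \(B\).
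Let \((A',B')\) be the result of making the move in that set.
Then \(\Theta M^i(A,B)\cong M^i(A',B')\) for all \(i\).
\end{enumerate}
\end{prop}

\begin{proof}
Assume \(j'=j+1\); the other case is the same with \(U^*\) in place of \(U\).
Put \(\cF=\cF(A,W,B)\).
As \(\fg\)-modules,
\[
M^i(A,B)\otimes U\cong\rH^{e+i}_\Gamma(\cX,\cF\otimes U).
\]
Filter the trivial bundle \(U\) by \(F_1\subseteq F_2\), and apply Pieri's rule.
This gives a homogeneous filtration of \(\cF\otimes U\) with irreducible quotients.
There is one quotient for each way of raising an element of one of \(A,W,B\) by \(1\) without creating a repetition in that set.
Such a quotient has central character \(\chi'\) exactly when the raised element is \(j\).

Now project the long exact sequences of local cohomology to generalized central character \(\chi'\).
This preserves exactness and kills the local cohomology of every other quotient, in all degrees.
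In case (a) no quotient remains.
In case (b) the only one that remains is \(\cF(A',W,B')\).
\end{proof}

\section{Cohomology and syzygies}\label{s:main}

We now state the main theorem in full.
For a partition \(\mu\), let \(u=u(\mu)\) be the side of its Durfee square.
Call \(\mu\) \emph{\(c\)-regular} if it is empty or \(\mu^\top_u\ge u+c\).
In that case put
\[
\mu^\sharp=(\mu^\top_1-c,\dots,\mu^\top_u-c,\underbrace{u,\dots,u}_{c},\mu^\top_{u+1},\mu^\top_{u+2},\dots).
\]
For \(c=0\) there is no condition, and \(\mu^\sharp=\mu^\top\).

\begin{thm}\label{main}
Let \(V\) have dimension \(d\).
\begin{enumerate}
\item On \(X=\Flag(a,d-b;V)\), for all \(\alpha,\beta,i\) we have
\[
\rH^i(X,\cE_{\alpha,\beta})\cong\bigoplus_{\substack{\sigma\text{ admissible}\\ \deg\sigma=i}}T_\sigma\otimes(\det V)^h .
\]
\item Let \(Y=Y(r,s,c)\), and let \(R\) be the coordinate ring of \(\Hom(E,V)\times\Hom(V,F)\).
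Put \(a=r\) and \(b=s-c\).
As representations of \(\GL(E)\times\GL(V)\times\GL(F)\),
\[
\Tor_p^R(\CC[Y],\CC)_n\cong\bigoplus_{\lambda,\mu,\sigma}\bS_{\lambda^\top}E\otimes T_\sigma\otimes(\det V)^h\otimes\bS_{\mu^\sharp}F^* .
\]
Here \(\lambda,\mu\) run over partitions with \(|\lambda|+|\mu|=n\), \(\ell(\lambda)\le d-a\), \(\ell(\mu)\le d-b\), and \(\mu\) \(c\)-regular.
The matching \(\sigma\) runs over the admissible matchings of degree \(n-p-c\,u(\mu)\) for
\[
A=\{a-1+l-\lambda_l\}_{l=1}^{d-a},\qquad B=\{\mu_l+a-l\}_{l=1}^{d-b},\qquad W=\{0,\dots,a+b-1\}.
\]
\end{enumerate}
\end{thm}

\subsection{Multiplicities of matchings}\label{ss:mult}
By Lemma~\ref{l:fiber} and Proposition~\ref{p:fiber}, the main task is to evaluate \(m_\sigma\) on the modules \(M^i(A,B)\).

\begin{prop}\label{p:mult}
Suppose that \(A\cap B\cap W=\varnothing\).
For every matching \(\sigma\) and every \(i\),
\[
m_\sigma(M^i(A,B))=
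\begin{cases}
1&\text{if \(\sigma\) is admissible and \(\deg\sigma=i\),}\\
0&\text{otherwise.}
\end{cases}
\]
\end{prop}

\begin{proof}
First suppose that no point of \(P\) has label \(W\); this includes the case \(P=\varnothing\).
Then \(W\subseteq A\cup B\).
The only possible member of \(\cI(A,B)\) is \(I=B\cap W\), and \(I_\sigma=I\) for every admissible \(\sigma\).
If \(|I|\ne a\), all the modules vanish by Proposition~\ref{p:koszul}, and no matching is admissible by Lemma~\ref{l:adm}(a).
If \(|I|=a\), the only nonzero module is in degree \(\deg I\).
Its class is \([N_J]\), where \(J\) is the set of points labeled \(A\).
A matching is compatible with this \(J\) exactly when it is admissible, so the claim holds.

Now suppose that some point has label \(W\).
Choose an arc \((p,p')\) of \(\sigma\), with \(p<p'\), for which \(p'-p\) is smallest.
No point of \(P\) lies strictly between its ends.
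We use induction on the number of arcs, and then on \(p'-p\).

The following observation will be used to compare degrees.
\begin{itemize}
\item[\((*)\)] Suppose that \((A',B')\) is obtained from \((A,B)\) by moving one element by one step, and that \(I\) lies in both \(\cI(A,B)\) and \(\cI(A',B')\).
Then \(\deg I\) is the same for the two pairs.
\end{itemize}
Indeed, an element of \(A\) then moves between adjacent integers outside \(I\), or an element of \(B\) moves between adjacent integers outside \(W\setminus I\).
Neither changes any term of \eqref{eq:deg}.

\smallskip
\textbf{Case 1: \(p'=p+1\), and the two ends have the same label.}
Then \(\sigma\) is not admissible.
None of \(A,B,W\) permits the contraction \(p\to p'\).
So \(m_\sigma(M^i(A,B))=0\) by Proposition~\ref{p:transl}(a) and Lemma~\ref{l:move}.

\smallskip
\textbf{Case 2: \(p'=p+1\), and the two ends have different labels.}
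Let \(j\) be an end whose label is not \(W\), and let \(j'\) be the other end.
The only set that permits the contraction \(j\to j'\) is the one containing \(j\).
Proposition~\ref{p:transl}(b) and Lemma~\ref{l:move} give
\begin{equation}\label{eq:step}
m_\sigma(M^i(A,B))=m_{\sigma'}(M^i(A',B')).
\end{equation}
The remaining points keep their labels, so \(\sigma'\) is admissible exactly when \(\sigma\) is.
In that case \(I_{\sigma'}=I_\sigma\).
To see this we only need to examine \(j'\) when it lies in \(W\), and then it belongs to either set exactly when \(j\) has label \(B\).
By \((*)\), \(\deg\sigma'=\deg\sigma\).
Since \(\sigma'\) has fewer arcs, the claim follows by induction.

\smallskip
\textbf{Case 3: \(p'>p+1\).}
At least one of the pairs \(\{p,p+1\}\) and \(\{p'-1,p'\}\) lies entirely inside or entirely outside \(W\).
Otherwise the interval \(W\) would equal \(\{p+1,\dots,p'-1\}\), and it would contain no point of \(P\).
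Write such a pair as \(\{x,y\}\), where \(x\) is an end of the arc and \(y\notin P\).
There are three possibilities, and in each we choose a slide:
\[
\begin{array}{llll}
\text{Position} & \text{The integer } y & \text{Slide} & \text{Only set permitting it}\\ \midrule
x,y\notin W & y\notin A\cup B & x\to y & \text{the one of } A,B \text{ containing } x\\
x,y\notin W & y\in A\cap B & y\to x & \text{the one of } A,B \text{ not containing } x\\
x,y\in W & y\in A\cup B & y\to x & \text{the one of } A,B \text{ containing } y\\ \bottomrule
\end{array}
\]
Again \eqref{eq:step} holds.
In every row, the point \(x\) of \(P\) is replaced by \(y\), with the same label.
So \(\sigma'\) is admissible exactly when \(\sigma\) is.
It has the same number of arcs as \(\sigma\), and its shortest arc is shorter.
It remains to check that \(\deg\sigma'=\deg\sigma\) when the two are admissible.

In the first two rows \(I_{\sigma'}=I_\sigma\), and \((*)\) applies.
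In the third row, put \(I=I_\sigma\).
Then \((A',B',I_{\sigma'})\) is the image of \((A,B,I)\) under the transposition of \(x\) and \(y\).
If \(I\) contains both or neither of \(x,y\), then \((*)\) applies again.
Otherwise the transposition changes \(\langle W\setminus I,I\rangle\) by some \(\varepsilon=\pm1\), since it reverses the order of \(x,y\) and of no other pair.
\begin{itemize}
\item If \(y\in A\), then \(y\notin I\) and \(x\in I\).
So \(\langle A,I\rangle\) changes by \(\varepsilon\), and \(\langle W\setminus I,B\rangle\) is unchanged.
\item If \(y\in B\), then \(y\in I\) and \(x\notin I\).
So \(\langle W\setminus I,B\rangle\) changes by \(\varepsilon\), and \(\langle A,I\rangle\) is unchanged.
\end{itemize}
In both cases the changes cancel in \eqref{eq:deg}.
This completes the induction.
\end{proof}

\subsection{Proof of the main theorem}\label{ss:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
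(a) If \(A\cap B\cap W\ne\varnothing\), then \(\cI(A,B)\) is empty, and all cohomology vanishes by Propositions~\ref{p:fiber} and~\ref{p:koszul}.
Otherwise \(\chi(A,B)\) is a block.
Propositions~\ref{p:fiber} and~\ref{p:action} and Lemma~\ref{l:fiber} give
\[
\ch\bigl(\rH^i(X,\cE_{\alpha,\beta})\otimes(\det V)^{-h}\bigr)=\sum_\sigma m_\sigma(M^i(A,B))\ch T_\sigma .
\]
The coefficients are given by Proposition~\ref{p:mult}.
A finite dimensional rational representation of \(\GL(V)\) is determined by its character, so (a) follows.

(b) We use L\H{o}rincz's desingularization and his reduction to the flag variety \cite[\S\S1--2]{Lor}.
Let \(X'=X\times\Gr(c,F)\), and let \(\cQ\) be the tautological quotient bundle on the second factor.
Let \(Z\) be the bundle on \(X'\) whose fiber at \((R_1\subseteq R_2,\,L)\) is
\[
\{(f,g)\mid f(E)\subseteq R_1,\ g(R_2)\subseteq L\}.
\]
It maps to \(Y\), which is irreducible and normal with rational singularities \cite{ADK,LM}.
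Over a pair with ranks exactly \(r,s,c\) there is exactly one point, namely \(R_1=f(E)\), \(L=gf(E)\), \(R_2=g^{-1}(L)\).
So \(Z\to Y\) is birational, and Theorem~\ref{t:geom} applies with
\[
\xi=\bigl(E\otimes(V/\cR_1)^*\bigr)\oplus\bigl(\cR_2\otimes\cQ^*\bigr).
\]
Cauchy's formula gives
\[
\textstyle\bigwedge^n\xi=\displaystyle\bigoplus_{|\lambda|+|\mu|=n}\bS_{\lambda^\top}E\otimes\bS_\lambda(V/\cR_1)^*\otimes\bS_\mu\cR_2\otimes\bS_{\mu^\top}\cQ^* .
\]
Apply Theorem~\ref{t:bott} to \(\cQ^*\), viewed as the tautological subbundle on a Grassmannian of \(F^*\).
The bundle \(\bS_{\mu^\top}\cQ^*\) has no cohomology unless \(\mu\) is \(c\)-regular.
In that case its cohomology is \(\bS_{\mu^\sharp}F^*\), in degree \(c\,u(\mu)\).

The two middle factors form \(\cE_{\alpha,\beta}\) with \(\alpha=(-\lambda_{d-a},\dots,-\lambda_1)\) and \(\beta=\mu\).
For these weights, \eqref{eq:sets} gives the sets in the statement.
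Part (a) and the K\"unneth formula finish the proof.
\end{proof}

\begin{cor}
The group \(\rH^i(X,\cE_{\alpha,\beta})\) is nonzero if and only if there is an admissible matching of degree \(i\).
The bundle \(\cE_{\alpha,\beta}\) has some nonzero cohomology if and only if
\[
A\cap B\cap W=\varnothing,\qquad |B\cap W|\le a,\qquad |A\cap W|\le b,\qquad |A\cap B|\le h .
\]
\end{cor}

\begin{proof}
Every \(T_\sigma\) is nonzero by Proposition~\ref{p:T}.
Apply Theorem~\ref{main}(a) and Lemma~\ref{l:adm}(b).
\end{proof}

\begin{eg}
Consider the variety of complexes \(Y(1,1,0)\), with \(d=6\) and \(\dim E,\dim F\ge3\).
Take \(\lambda=\mu=(3,3)\).
Then \(C=\{-2,3\}\), and the points \(-4,-3,-1,0,1,2,4,5\) of \(P\) have labels \(B,B,A,W,W,B,A,A\).
There are three admissible matchings of degree \(3\) and one of degree \(4\).
The latter has arcs \((-4,0),(-3,-1),(1,5),(2,4)\).
It is the only matching compatible with \(\{-1,0,1,2\}\), so its representation can be read off from \eqref{eq:T}.

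Thus \(\bS_{(2,2,2)}E\otimes\bS_{(2,2,2)}F^*\) occurs in exactly two terms of the minimal free resolution, both in internal degree \(12\).
In \(\Tor_9\) its multiplicity space is the sum of three representations \(T_\sigma\otimes(\det V)^4\).
In \(\Tor_8\) it is \(\bS_{(2,2,2,-2,-2,-2)}V\).
\end{eg}

\end{document}
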